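# The almost split triangles for complexes over linear nodal algebras

Claude

*Autonomous unpublished manuscript*

In what follows $k$ is an arbitrary field and $D:=\operatorname{Hom}_k(-,k)$. Algebras and modules are finite dimensional over $k$, except in the categories $\operatorname{Proj}A$ and $\operatorname{Inj}A$ of all projective and all injective $A$-modules. Modules are left modules and differentials raise the degree. For a morphism $f\colon X\to Y$ in a triangulated category, $\operatorname{fib}f$ is defined by a triangle $\operatorname{fib}f\to X\to Y\to(\operatorname{fib}f)[1]$.

## Introduction

Happel [H1, H2] proved that an indecomposable object of the bounded derived category $\mathcal D^b(A)$ of an algebra $A$ ends an almost split triangle exactly when it is perfect. Krause and Le [KL] showed that this restriction disappears once $\mathcal D^b(A)$ is embedded into the homotopy category of injective modules. These results give the first term of the triangle, but they do not say how the middle term decomposes.

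For perfect complexes over gentle algebras this problem was solved by Bobiński [Bo], in terms of the strings and bands of Bekkert and Merklen [BM]. Another proof was given in [ALP], and a translation to ribbon graphs in [JM]. Opper, Plamondon and Schroll [OPS] described the triangles by rotating curves on a surface and extended the result to graded gentle algebras. Irreducible maps between infinite string complexes are also discussed in [ALP, OPS]. The Auslander–Reiten theory of skew-gentle algebras was studied by Geiss and de la Peña [GP]. In characteristic different from $2$ these are skew group algebras of gentle algebras, so results can be transferred from the gentle case (see [AB]). All these approaches rest on a classification of the indecomposable objects.

Burban and Drozd [BD1] presented gentle and skew-gentle algebras as subalgebras of algebras of block triangular matrices. Allowing matrices over division algebras and arbitrary nodal pairs in the sense of [BD2], one obtains a larger class, which we call the *linear nodal algebras*. It contains the skew-gentle algebras in every characteristic and the finite dimensional semilinear gentle algebras of [BBJW]. It also contains algebras built from extensions such as $\mathbb R\subset\mathbb C$, $\mathbb C\subset\mathbb H$, or inseparable quadratic field extensions.

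We determine the almost split triangle ending at every indecomposable object $X$ of $\mathcal D^b(A)$, perfect or not, for every linear nodal algebra $A$. We attach to $X$ a number of *ends* and prove that there are at most two. For each of the three possible numbers we construct the triangle and describe the decomposition of its middle term. For perfect objects the result also holds over graded algebras. To our knowledge it is new for skew-gentle algebras in characteristic $2$, for the algebras involving division algebras, and, already over gentle algebras, for complexes that are not perfect. We neither use nor prove a classification of indecomposables, so the terms of the triangles are given as explicit complexes and cones instead of words.

The proof starts from an embedding of $A$ into a semisimple algebra in which the orthogonal complement of $A$ is an invertible bimodule. This expresses the Auslander–Reiten translation through an involution and a functor to a semisimple category, and a dimension count then replaces the string combinatorics. The idea of describing the translation by twists along exceptional cycles is not ours: see [BPP] for derived discrete algebras, and Gnedin's factorization of the Serre functor of a gentle order [Gn], which also involves an involution.

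Section 1 collects facts on homotopy categories. Section 2 introduces linear nodal algebras and the involution. In Section 3 we compute the translation, and in Section 4 we study the ends. The Main Theorem is stated and proved in Section 5. General facts on almost split triangles can be found in [H1].

## 1. Preliminaries on complexes over Gorenstein algebras

In this section $A$ is a Gorenstein algebra, that is, $DA$ has finite projective dimension on both sides. A module then has finite projective dimension if and only if it has finite injective dimension.

Let $\mathcal K$ be the homotopy category of possibly unbounded complexes of projective modules with finite dimensional total cohomology. Its full subcategories $\mathcal K^+$, $\mathcal K^-$ and $\mathcal K^b$ consist of the objects isomorphic to complexes which are bounded below, bounded above and bounded, respectively. The acyclic complexes form the subcategory $\mathcal K_{\rm ac}$. A complex is *minimal* if its differentials take values in the radicals. Every object of $\mathcal K$ has a minimal representative, unique up to an isomorphism of complexes. Hence $\mathcal K^+\cap\mathcal K^-=\mathcal K^b$.

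We write $pN\in\mathcal K^-$ for a projective resolution of a complex $N$ with finite dimensional cohomology. For $Y\in\mathcal K$ there is a triangle $pY\to Y\to tY\to pY[1]$, and $t\colon\mathcal K\to\mathcal K_{\rm ac}$ is a triangle functor left adjoint to the inclusion. The cycle modules $Z^0T$, $T\in\mathcal K_{\rm ac}$, are the Gorenstein projective modules. By [Bu], all sufficiently high syzygies are Gorenstein projective, and $Z^0$ is an equivalence from $\mathcal K_{\rm ac}$ to the stable category of these modules.

Let $N$ be a left and $N'$ a right module of finite projective dimension. By dimension shifting, $\operatorname{Hom}_A(T,N)$ and $N'\otimes_AT$ are acyclic for $T\in\mathcal K_{\rm ac}$. Consequently $N'\otimes_AY$ has finite dimensional cohomology for $Y\in\mathcal K$.

**Lemma 1.1.** *Let $W$ be a bounded below complex of modules of finite projective dimension and let $Y\in\mathcal K$. Then the morphisms $Y\to W$ in the homotopy category and in the derived category coincide. Moreover, the canonical functor $\mathcal K^+\to\mathcal D^b(A)$ is an equivalence.*

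*Proof.* In view of the above triangle, for the first claim it suffices to show that each chain map $f\colon T\to W$ with $T\in\mathcal K_{\rm ac}$ is null-homotopic. Put $s^m:=0$ for $m\ll0$. Inductively $(f^m-ds^m)d=0$. Since $\operatorname{Hom}_A(T,W^m)$ is acyclic, there is $s^{m+1}$ with $s^{m+1}d=f^m-ds^m$.

Thus the functor is fully faithful. Its essential image is triangulated and contains each Gorenstein projective module $Z^0T$, which is quasi-isomorphic to the truncation $T^{\geq0}$. These modules generate $\mathcal D^b(A)$. ∎

We use $\mathcal K^+$ as the model of $\mathcal D^b(A)$. It is a Hom-finite Krull–Schmidt category.

The functor $\nu:=DA\otimes_A-$ is an equivalence $\mathcal K(\operatorname{Proj}A)\to\mathcal K(\operatorname{Inj}A)$. The Auslander–Reiten formula of [KL] is a natural isomorphism $D\operatorname{Hom}(I,I')\simeq\operatorname{Hom}(I',\nu pI)$ for $I,I'\in\mathcal K(\operatorname{Inj}A)$, where $I$ is bounded below with finite dimensional cohomology. For $X\in\mathcal K^+$ put $\tau X:=(p\nu X)[-1]$. Taking $I=\nu X$ we get a natural isomorphism

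$$\operatorname{Hom}(Y,\tau X[1])\simeq D\operatorname{Hom}(X,Y),\qquad Y\in\mathcal K(\operatorname{Proj}A).\tag{1}$$

By naturality it has the form $g\mapsto(f\mapsto\varepsilon_X(gf))$ for a linear form $\varepsilon_X$. The functor $\tau\colon\mathcal K^+\to\mathcal K^-$ is fully faithful and preserves $\mathcal K^b$.

A triangle $X'\to E\to X\xrightarrow{h}X'[1]$ is *almost split* if $X$ and $X'$ have local endomorphism rings, $h\neq0$, and $hg=0$ whenever $g\colon Y\to X$ is not a split epimorphism. Our triangles lie in $\mathcal K$ and are almost split in $\mathcal K(\operatorname{Proj}A)$. For perfect $X$ they are therefore the almost split triangles of $\mathcal K^b$.

**Lemma 1.2.** *Let $X\in\mathcal K^+$ be indecomposable and let $h\colon X\to\tau X[1]$.*

1. *If $h\neq0$ and $h\circ\operatorname{rad}\operatorname{End}(X)=0$, then $\tau X\to\operatorname{fib}h\to X\xrightarrow{h}\tau X[1]$ is almost split.*
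2. *If $h=\delta a$ for a triangle $\tau X\to Y\xrightarrow{b}Y'\xrightarrow{\delta}\tau X[1]$ and $a\colon X\to Y'$, then $\operatorname{fib}h\simeq\operatorname{fib}\big((a,b)\colon X\oplus Y\to Y'\big)$.*

*Proof.* If $g\colon Y\to X$ is not a split epimorphism, then $hgf=0$ for all $f\colon X\to Y$, so $hg=0$ by (1). The second claim is the octahedral axiom for the composition $Y\to X\oplus Y\to Y'$. ∎

## 2. Linear nodal algebras

Let $M=\prod_b\operatorname{End}_{\Delta_b}(V_b)$ be a semisimple algebra, where the $\Delta_b$ are division algebras. Choose a flag of $\Delta_b$-subspaces from $0$ to $V_b$ for each $b$, and let $H\subseteq M$ be the stabilizer of these flags. Put $J:=\operatorname{rad}H$.

The following facts are read off from the block triangular form of $H$. The algebra $H$ is hereditary. Its indecomposable projective modules $Q_i$, $i\in I$, are the nonzero members of the flags, and $JQ_i$ is the member preceding $Q_i$. The algebra $M$ is projective over $H$ on both sides, and $M\otimes_HQ_i$ is a simple $M$-module. Hence, for $U_i:=Q_i/JQ_i$, the module $M\otimes_HU_i$ is simple if $JQ_i=0$, and is zero otherwise.

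We call a subalgebra $A\subseteq H$ *linear nodal* if $\operatorname{rad}A=J$ and $H\otimes_AU$ has length at most $2$ over $A$ for each simple $A$-module $U$.

For example, let all $\Delta_b$ equal $k$ and let the diagonal blocks of $H$ have size $1$ or $2$. Identify some disjoint pairs of $1\times1$ diagonal blocks, and require the $2\times2$ diagonal blocks to be diagonal matrices. This gives the skew-gentle algebras, and the gentle ones if there are no blocks of size $2$ [BD1]. In general one may also identify two blocks along an automorphism, or replace a block by a simple subalgebra of half its dimension.

From now on we fix such $A\subseteq H\subseteq M$ and put $B:=A/J$ and $C:=H/J$. Let $B_0$ be the product of the simple factors of $B$ for which the above length is $1$. Replacing $H$ and $M$ by $H\times B_0$ and $M\times B_0$, **we assume that all these lengths equal $2$.** The first step of the next proof is close to [BD2, Section 3].

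**Lemma 2.1.** *The pair $B\subset C$ is a product of pairs of the following types.*

- (a) *$C$ is simple and $B=eCe\times(1-e)C(1-e)$ for an idempotent $e\neq0,1$.*
- (b) *$C$ is simple with centre $Z$, and $B$ is the centralizer of a subfield $K\supset Z$ with $[K:Z]=2$.*
- (c) *$B$ is simple with centre $K$, and $C=B\otimes_KZ$, where $Z$ is $K\times K$ or a quadratic field extension of $K$.*

*Proof.* Let $e$ be a primitive central idempotent of $B$. By the length condition, $Ce/Be$ is a nonzero isotypic $B$-module. Let $e'$ be the primitive central idempotent of $B$ to which it belongs.

If $e'\neq e$, then $eCe=Be$ and $Ce=eCe\oplus e'Ce$ with $e'Ce\ne0$. Since $C$ is semisimple, also $eCe'\neq0$, so $(e')'=e$. Thus $e+e'$ is central in $C$. The corresponding factor of $C$ is simple, because $eCe$ and $e'Ce'$ are simple and $e'Ce\neq0$. This is type (a).

If $e'=e$, then $Ce=eCe$, so $e$ is central in $C$ and we may assume $e=1$. Then $B$ is simple and $\dim C=2\dim B$. Let $Z$ be the centre of $C$. If $Z\subseteq B$, then $Z$ is a field, and the double centralizer theorem gives type (b). Otherwise $BZ=C$, since the dimension of a $B$-bimodule is divisible by $\dim B$. The centre $K$ of $B$ then lies in $Z$, and $B\otimes_KZ\to C$ is bijective, because $B$ is central simple over $K$. This is type (c). ∎

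For the finite field extensions $Z$ of $k$ choose nonzero linear forms $\lambda_Z\colon Z\to k$ compatible with all $k$-isomorphisms. To do so, take one $Z$ in each isomorphism class and compose the trace onto the fixed field of $\operatorname{Aut}_k(Z)$ with any nonzero form on that field. On a simple algebra with centre $Z$ let $\operatorname{tr}$ be the reduced trace followed by $\lambda_Z$. On a semisimple algebra take the sum over the simple factors.

The form $\operatorname{tr}(xy)$ is symmetric, nondegenerate and invariant under $k$-algebra automorphisms. In $M$ we have $J^\perp=H$, and the restriction of $\operatorname{tr}_M$ to $H$ induces $\operatorname{tr}_C$. Put
$$\Theta:=A^\perp\subseteq M .$$
Then $J\subseteq\Theta\subseteq H$, and there is an exact sequence of $A$-bimodules

$$0\to\Theta\to M\to DA\to0.\tag{2}$$

**Lemma 2.2.** $\Theta\cdot\Theta=A$.

*Proof.* The space $\Theta/J$ is the orthogonal complement $B^\perp$ of $B$ in $C$. If $B^\perp B^\perp=B$, then $\Theta\Theta$ is an ideal of $A$ with $\Theta\Theta+J=A$, and we are done. We check this equality for each type.

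In type (a), $B^\perp=eC(1-e)\oplus(1-e)Ce$, and the equality follows from the simplicity of $C$. In the other types $\dim B^\perp=\dim B$. We find a unit $\theta$ with $B^\perp=B\theta=\theta B$ and $\theta^2\in B$.

In type (b), write $K=Z[u]$ and let $\bar u$ be the second root of the minimal polynomial of $u$, possibly equal to $u$. As $B$ is the kernel of $x\mapsto ux-xu$, the space $B^\perp$ is the image of this map. Since $u+\bar u$ and $u\bar u$ are central, every $c=ux-xu$ satisfies $uc=c\bar u$. By the Skolem–Noether theorem, conjugation by some unit $\theta$ interchanges $u$ and $\bar u$. Then $c\theta^{-1}$ commutes with $u$, so $B^\perp=B\theta$. Moreover, $\theta$ normalizes $B$ and $\theta^2\in B$.

In type (c), suppose first that $Z$ has a nontrivial $K$-automorphism $\gamma$. Put $\theta:=z-\gamma z$ for some $z\in Z\setminus K$. This is a unit with $\theta^2\in K$, and $\operatorname{tr}(B\theta)=0$ because $\operatorname{tr}$ is invariant under $\operatorname{Id}\otimes\gamma$. Otherwise $Z/K$ is purely inseparable. Choose $0\neq\theta\in Z$ with $\lambda_Z(K\theta)=0$. Then $\theta^2\in K$, and $\operatorname{tr}(B\theta)=0$ because the reduced trace is $Z$-linear and maps $B$ into $K$. ∎

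Write $1=\sum x_jy_j$ with $x_j,y_j\in\Theta$. The multiplication maps
$$\Theta\otimes_A\Theta\to A,\qquad \Theta\otimes_AH\to H,\qquad\Theta\otimes_AM\to M$$
are bijective, with inverses $m\mapsto\sum x_j\otimes y_jm$. Symmetrically, $H\otimes_A\Theta\simeq H$ and $M\otimes_A\Theta\simeq M$. Hence
$$\sigma:=\Theta\otimes_A-$$
is an autoequivalence of the module category with $\sigma^2\simeq\operatorname{Id}$, and $\sigma N\simeq N$ for each $H$-module $N$. Being invertible, $\Theta$ is projective on both sides.

## 3. The homotopy category of a linear nodal algebra

For a projective $A$-module $P$, or a complex of such modules, we regard $P$ and $\sigma P=\Theta P$ as subspaces of $HP:=H\otimes_AP\subseteq MP:=M\otimes_AP$. Note that $J(HP)=JP$.

Let $i\in I$. Lemma 2.1 gives $C\otimes_BU_i\simeq U_i\oplus U_{i^*}$ for an involution $i\mapsto i^*$ of $I$. Indeed, the dimension doubles in each type, so $i^*=i$ when the algebra $C$ of that type is simple. In type (c) with $Z=K\times K$ the involution interchanges the two simple modules.

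Let $P_i\to Q_i$ be the projective cover over $A$. The top of $HP_i$ is $C\otimes_BU_i$, so the induced map $HP_i\to Q_i$ is a split epimorphism with kernel $Q_{i^*}$. The kernel of $P_i\to Q_i$ lies in $J(HP_i)$. We obtain an exact sequence and an isomorphism

$$0\to JQ_{i^*}\to P_i\to Q_i\to0,\qquad H\otimes_AQ_i\simeq Q_i\oplus U_{i^*}.\tag{3}$$

For gentle and skew-gentle algebras, the Gorenstein property and Proposition 3.2 go back to [GR, Ka, CL].

**Proposition 3.1.** *The algebra $A$ is Gorenstein. Each simple $M$-module $S$ has finite projective dimension over $A$, and the total cohomology of $M\otimes_ApS$ has length $2$ over $M$.*

*Proof.* Define a partial map $s$ on $I$ by $Q_{s(i)}=JQ_{i^*}$ whenever this module is nonzero. It is injective. We have $S=Q_{i_0}$, where $i_0$ is not in the image of $s$. Hence the sequence $i_0,i_1:=s(i_0),\dots$ stops at some $i_l$, and by (3) the minimal resolution of $S$ is $P_{i_l}\to\dots\to P_{i_0}$. The types in Lemma 2.1 are left-right symmetric, so $M$ has finite projective dimension over $A$ on both sides. By (2) the same holds for $DA$.

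The differential $HP_{i_{j+1}}\to HP_{i_j}$ has kernel $Q_{i_{j+1}^*}$ and image $JQ_{i_j^*}$. So the total cohomology of $H\otimes_ApS$ is $Q_{i_0}\oplus\bigoplus_{j=0}^lU_{i_j^*}$. The exact functor $M\otimes_H-$ sends $Q_{i_0}$ and $U_{i_l^*}$ to simple modules and kills the other summands. ∎

**Proposition 3.2.** *The category $\mathcal K_{\rm ac}$ is semisimple, and $\sigma T\simeq T$ for each $T\in\mathcal K_{\rm ac}$.*

*Proof.* Let $T$ be minimal and acyclic. Then $Z^0T$ is the kernel of the $H$-linear map $JT^0\to JT^1$. It is an $H$-submodule of $HT^0$, hence a direct sum of modules $Q_i$. This gives $\sigma T\simeq T$.

It remains to show that if $Q_i$ is not projective over $A$, then each noninvertible $A$-linear map $f\colon Q_i\to Q_j$ factors through a projective $A$-module. By (3) the $H$-module $U_{i^*}$ is not projective, so $\operatorname{Hom}_H(U_{i^*},Q_j)=0$. Using (3) again, we get $\operatorname{Hom}_A(Q_i,Q_j)=\operatorname{Hom}_H(Q_i,Q_j)$. Thus $f$ is $H$-linear with image in $JQ_j$. It lifts along the $H$-linear epimorphism $JP_j\to JQ_j$, so it factors through $P_j$. ∎

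We identify $\mathcal D^b(M)$ with the category of graded $M$-modules and put
$$\mathcal S:=\mathcal D^b(M)\times\mathcal K_{\rm ac}.$$
This is a Hom-finite semisimple abelian category. It is also triangulated, and its triangles are long exact sequences. We call a simple object *finite* if it lies in the first factor, and *infinite* otherwise. Define triangle functors
$$F\colon\mathcal K\to\mathcal S,\quad FY:=(MY,\,tY),\qquad\qquad G\colon\mathcal S\to\mathcal K,\quad G(S,T):=pS\oplus T .$$

For a graded $M$-module $S$, Lemma 1.1 gives
$$\operatorname{Hom}_{\mathcal K}(Y,pS)\simeq\operatorname{Hom}_{\mathcal K(\operatorname{mod}A)}(Y,S)\simeq\operatorname{Hom}_{\mathcal D^b(M)}(MY,S).$$
Hence $F$ is left adjoint to $G$. We denote the unit by $\eta$.

Let $\sigma$ act on $\mathcal S$ through the second factor. Then $F\sigma\simeq\sigma F$, and $\sigma S\simeq S$ and $\sigma GS\simeq GS$ for all $S\in\mathcal S$. In particular $F\sigma Y\simeq FY$.

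**Proposition 3.3.** *For each $X\in\mathcal K^+$ there is a triangle*
$$\tau X\to\sigma X\xrightarrow{\ \eta_{\sigma X}\ }GF\sigma X\xrightarrow{\ \delta\ }\tau X[1].$$

*Proof.* Put $X':=\sigma X$ and $W:=\operatorname{fib}\eta_{X'}$. The octahedral axiom for $X'\to p(MX')\oplus tX'\to tX'$ gives a triangle $W\to pX'\to p(MX')\to W[1]$. Hence $W\in\mathcal K^-$.

In the derived category $\eta_{X'}$ becomes the inclusion $X'\to MX'$. Since $M\otimes_A\Theta\simeq M$, this is the first map of the exact sequence

$$0\to\Theta X\to MX\to\nu X\to0\tag{4}$$

obtained from (2). So $W$ is a projective resolution of $\nu X[-1]$. ∎

## 4. The ends of a complex

The *ends* of $X\in\mathcal K^+$ are the simple summands in a decomposition of $FX$. Their number, the length of $FX$, is denoted by $\rho(X)$. A complex is perfect if and only if it has no infinite ends. By Proposition 3.1, $\rho(GS)=2$ for each finite simple $S$.

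For $X,Y\in\mathcal K^+$ let $R(X,Y)$ be the image of $\operatorname{Hom}(X,Y)$ in $\operatorname{Hom}(FX,FY)$. Applying $\operatorname{Hom}(Y,-)$ to Proposition 3.3, we get for each $\psi\colon FY\to F\sigma X$ that

$$\delta\circ G\psi\circ\eta_Y=0\iff\psi\in R(Y,\sigma X).\tag{5}$$

**Lemma 4.1.** *Let $X,Y\in\mathcal K^+$.*

1. $\dim R(X,Y)+\dim R(Y,\sigma X)\geq\dim\operatorname{Hom}(FX,FY)$.
2. *If $X$ is indecomposable, $FX\neq0$, and $Ff$ is invertible for some $f\colon X\to\sigma X$, then $f$ is invertible.*
3. *If $S$ is a finite simple object and $g\colon GS\to Y$ is nonzero, then $Fg\neq0$.*

*Proof.* (1) By (5), the map $\psi\mapsto\delta\circ G\psi\circ\eta_Y$ embeds $\operatorname{Hom}(FY,F\sigma X)/R(Y,\sigma X)$ into $\operatorname{Hom}(Y,\tau X[1])\simeq D\operatorname{Hom}(X,Y)$. The form attached to $\psi$ sends $f$ to $\varepsilon_X(\delta\circ G(\psi\circ Ff)\circ\eta_X)$, so it factors through $R(X,Y)$. Finally, $\dim\operatorname{Hom}(FY,F\sigma X)=\dim\operatorname{Hom}(FX,FY)$, since $\mathcal S$ is semisimple and $F\sigma X\simeq FX$.

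(2) The endomorphism $\sigma f\circ f$ of $X\simeq\sigma^2X$ becomes invertible under $F$. It is therefore not nilpotent, hence invertible. So $f$ is a split monomorphism into an indecomposable object.

(3) The unit at $\sigma GS\simeq GS$ is a split monomorphism. By Proposition 3.3, $\tau GS[1]$ is then a direct summand of an object in the image of $G$. So every $u\colon Y\to\tau GS[1]$ factors through $\eta_Y$. By formula (1) we can choose $u$ with $ug\neq0$. Hence $GFg\circ\eta_{GS}=\eta_Y\circ g\neq0$. ∎

For indecomposable $X$ let $L_X\subseteq FX$ be the sum of the images of the maps $Ff$ with $f\in\operatorname{rad}\operatorname{End}(X)$. If $FX\neq0$, this is a proper subobject.

**Proposition 4.2.** *An indecomposable $X\in\mathcal K^+$ has at most two ends. If it has two, then $\sigma X\simeq X$ and*
$$\operatorname{rad}R(X,X)=\{\psi\in\operatorname{End}(FX)\mid\operatorname{Im}\psi\subseteq L_X\subseteq\operatorname{Ker}\psi\}.$$

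*Proof.* Assume $\rho(X)>0$ and put $\Delta:=\operatorname{End}(X)/\operatorname{rad}\operatorname{End}(X)$. If $\sigma X\simeq X$, let $Z:=X$ and $m:=1$. Otherwise let $Z:=X\oplus\sigma X$ and $m:=2$. Let $\mathfrak r$ be the radical of $R(Z,Z)$, that is, the image of $\operatorname{rad}\operatorname{End}(Z)$. Since $\sigma Z\simeq Z$, Lemma 4.1(1) gives
$$\dim\operatorname{End}(FZ)\leq2\dim R(Z,Z)\leq 2m\dim\Delta+2\dim\mathfrak r .$$

Consider the filtration $FZ\supseteq\mathfrak rFZ\supseteq\mathfrak r^2FZ\supseteq\cdots$ with factors $N_0,N_1,\dots$. Let $\mathfrak n\supseteq\mathfrak r$ be the space of endomorphisms of $FZ$ that send each member of the filtration into the next one. The filtration splits, and $\dim\operatorname{Hom}(N_i,N_j)=\dim\operatorname{Hom}(N_j,N_i)$. Therefore
$$\dim\operatorname{End}(FZ)=\sum_j\dim\operatorname{End}(N_j)+2\dim\mathfrak n .$$

Let $N_j'$ be the summand of $N_j$ cut out by the projection of $Z$ onto $X$. If $m=2$, then $\sigma$ interchanges the two summands of $Z$ and respects the powers of the radical. The complementary summand of $N_j$ is thus isomorphic to $\sigma N'_j\simeq N'_j$. In both cases $N_j\simeq(N_j')^m$, so
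$$\sum_j\dim\operatorname{End}(N_j)=m^2\dim\Lambda,\qquad\text{where }\Lambda:=\prod_j\operatorname{End}(N_j').$$

The algebra $\Lambda$ is a direct sum of $\rho(X)$ nonzero left ideals, and it contains $\Delta$ as a unital subalgebra. Hence $\dim\Lambda\geq\rho(X)\dim\Delta$. Altogether,
$$m^2\rho(X)\dim\Delta+2\dim(\mathfrak n/\mathfrak r)\leq2m\dim\Delta .$$
Thus $m\rho(X)\leq2$. If $\rho(X)=2$, then $m=1$ and $\mathfrak r=\mathfrak n$, which is the asserted formula. ∎

**Lemma 4.3.** *Let $X\in\mathcal K^+$ be indecomposable with one end. There is an isomorphism $\psi\colon FX\to F\sigma X$ with $\psi\notin R(X,\sigma X)$. If $\sigma X\not\simeq X$, then every isomorphism has this property.*

*Proof.* Put $S:=F\sigma X$. If $\delta=0$, then $\eta_{\sigma X}$ is a split epimorphism, so $\sigma X\simeq GS$. This is impossible, as $GS$ is acyclic or has two ends. By formula (1) there is thus $g\colon X\to GS$ with $\delta g\neq0$. Write $g=G\psi\circ\eta_X$. Then $\psi\notin R(X,\sigma X)$ by (5), and $\psi$ is a nonzero map between simple objects. The last claim follows from Lemma 4.1(2). ∎

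By an *end map* we mean a morphism $q\colon Z\to GS$, with $S$ simple, of one of the following two kinds.

- (i) $Z\in\mathcal K^+$ is indecomposable with two ends, and $q\neq0$.
- (ii) $Z=X\oplus\sigma X$, $S=F\sigma X$ and $q=(G\psi\circ\eta_X,\ \eta_{\sigma X})$, where $X$ and $\psi$ are as in Lemma 4.3.

**Proposition 4.4.** *Let $q\colon Z\to GS$ be an end map and put $W:=\operatorname{fib}q$.*

1. *If $S$ is infinite, then $W$ is indecomposable.*
2. *If $S$ is finite, then $W\in\mathcal K^+$. It is zero, or indecomposable with two ends, or isomorphic to $W'\oplus\sigma W'$ for an indecomposable $W'$ with one end.*

*Proof.* Consider the triangle $GS[-1]\xrightarrow{g}W\xrightarrow{u}Z\xrightarrow{q}GS$. We first prove:

$(*)$ *For each decomposition $W=W'\oplus W''$ with $W'\neq0$, the component $GS[-1]\to W'$ of $g$ is nonzero.*

Otherwise the projection onto $W'$ factors through $u$, so $u|_{W'}$ is a split monomorphism. In case (i) it is then invertible, which forces $q=0$. In case (ii) we may pass to a summand and assume that $W'$ is isomorphic to $X$ or $\sigma X$. The components $a\colon W'\to X$ and $b\colon W'\to\sigma X$ of $u|_{W'}$ satisfy $\psi\circ Fa+Fb=0$, and one of them is invertible. So $Fa$ and $Fb$ are both invertible, and by Lemma 4.1(2) so are $a$ and $b$. Then $\psi=-F(ba^{-1})\in R(X,\sigma X)$, a contradiction.

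(1) The complex $T:=GS[-1]$ is acyclic, so $\operatorname{Hom}(T,Z[n])=0$ for all $n$ by Lemma 1.1. Hence $\operatorname{Hom}(T,W)$ is one-dimensional over the division algebra $\operatorname{End}(T)$. By $(*)$, $W$ is indecomposable.

(2) Here $GS$ is perfect, so $W\in\mathcal K^+$. The map $Fq$ is nonzero, since $q\neq 0$ and $F$ is left adjoint to $G$. Its source and target have length $2$, so $\rho(W)\in\{0,2\}$. By $(*)$ and Lemma 4.1(3), every nonzero summand of $W$ has an end. It remains to treat the case $W=W_1\oplus W_2$, where $W_1$ and $W_2$ are indecomposable with one end.

In this case $\operatorname{Im}Fq$ has length $1$, and so has $\operatorname{Im}Fg$. Both components $Fg_1$ and $Fg_2$ are nonzero. Hence $\operatorname{Im}Fg$ is the graph of an isomorphism $\chi\colon FW_1\to FW_2$. If $\chi=Ff$, then $g_2=fg_1$ by Lemma 4.1(3), and an automorphism of $W$ makes the second component of $g$ zero. This contradicts $(*)$.

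So $\chi\notin R(W_1,W_2)$, and $R(W_2,\sigma W_1)\neq0$ by Lemma 4.1(1). By symmetry $R(W_1,\sigma W_2)\neq0$, and hence $R(\sigma W_1,W_2)\neq0$. We obtain maps $W_2\to\sigma W_1\to W_2$ which become invertible under $F$. Their composition is not nilpotent, so $W_2\simeq\sigma W_1$. ∎

## 5. Almost split triangles

By Proposition 4.2 there are three cases to consider. We begin with the one that corresponds to band complexes.

Let $X\in\mathcal K^+$ be an indecomposable minimal complex without ends. Then $X$ is bounded and $MX$ is acyclic. The algebra $\Lambda_X$ of chain endomorphisms of $X$ is local, since the null-homotopic ones form a nilpotent ideal. For a bounded minimal complex $Y$ put $|Y|:=\dim HY$.

For a projective module $P$ and an $A$-linear map $\varphi\colon P\to MP$, define $\operatorname{tr}\varphi$ by writing $P$ as a summand of a free module and applying $\operatorname{tr}$ to the sum of the diagonal entries of $\varphi$. By (2), the pairing $(\varphi,f)\mapsto\operatorname{tr}(\varphi f)$ induces the usual isomorphism $\operatorname{Hom}_A(P,\nu P)\simeq D\operatorname{End}_A(P)$. Since $H=J^\perp$, the maps $P\to HP$ yield exactly the forms that vanish on $\operatorname{rad}\operatorname{End}_A(P)$.

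Fix $n$ with $X^n\neq0$. Call an $A$-linear map $\varphi\colon X^n\to HX^n$ *admissible* if the form $f\mapsto\operatorname{tr}(\varphi f^n)$ on $\Lambda_X$ is nonzero and vanishes on $\operatorname{rad}\Lambda_X$. Admissible maps exist, because the kernel of $\Lambda_X\to\operatorname{End}(X^n)/\operatorname{rad}\operatorname{End}(X^n)$ lies in $\operatorname{rad}\Lambda_X$. Extend $\varphi$ by zero to the other degrees and put
$$E_\varphi:=\{(x,y)\in X\oplus HX\mid y-\varphi(x)\in\Theta X\}.$$
We have $d(HX)\subseteq JX$ and $JE_\varphi=JX\oplus JX$. So $E_\varphi$ is a minimal complex, with terms isomorphic to those of $X\oplus\sigma X$, and there is an exact sequence

$$0\to\sigma X\to E_\varphi\to X\to0.\tag{6}$$

**Main Theorem (Part I: No ends).** *For $X$ as above and each admissible $\varphi$, the sequence (6) induces an almost split triangle*
$$\sigma X\to E_\varphi\to X\to\sigma X[1].$$
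*The Auslander–Reiten component of $X$ is a tube, of rank $1$ if $\sigma X\simeq X$ and of rank $2$ otherwise. It consists of indecomposable complexes $Y_r$ and $\sigma Y_r$, $r\geq1$, with $|Y_r|=r|Y_1|$. With $Y_0:=0$, its almost split triangles are*
$$\sigma Y_r\to\sigma Y_{r-1}\oplus Y_{r+1}\to Y_r\to\sigma Y_r[1]$$
*and their images under $\sigma$.*

*Proof.* Proposition 3.3 gives $\tau X\simeq\sigma X$. The maps $d\varphi$ and $\varphi d$ take values in $JX\subseteq\Theta X$. Hence $\varphi$ induces a chain map $\bar\varphi\colon X\to\nu X$, and (6) is the pull-back of (4) along $\bar\varphi$. As $MX$ is acyclic, the connecting morphism of (4) is invertible in the derived category. It identifies $\bar\varphi$ with the connecting morphism $h$ of (6).

The alternating sum of traces gives the standard isomorphism $\operatorname{Hom}(X,\nu X)\simeq D\operatorname{End}_{\mathcal K}(X)$. It sends $\bar\varphi$ to the form $f\mapsto\pm\operatorname{tr}(\varphi f^n)$. So $h\neq0$ and $h\circ\operatorname{rad}\operatorname{End}(X)=0$, and Lemma 1.2(1) applies.

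Since $FE_\varphi=0$, no complex in the component has an end. Moreover $|\sigma X|=|X|$ and $|E_\varphi|=2|X|$. We finish with an additive function argument in the manner of [HPR].

First, $|-|$ is unbounded on the component. Indeed, choose a nonzero map $A[j]\to X$. No complex in the component is a summand of $A[j]$, since nonzero summands of $A[j]$ have ends. So the map can be factored through middle terms of almost split triangles indefinitely. This produces arbitrarily long chains of nonisomorphisms in the component with nonzero composition. By the Harada–Sai lemma, applied in the category of bounded complexes, their terms cannot have bounded dimension.

For a $\sigma$-orbit $v$ in the component, call the orbits of the indecomposable summands of the corresponding middle term, counted with multiplicity, the *neighbours* of $v$. Being a neighbour is a symmetric relation, and the sizes of the neighbours of $v$ add up to $2|v|$.

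Suppose that $v$ has no larger neighbour. Along a shortest path $v=v_0,v_1,\dots$ to any other orbit we have $|v_1|\leq|v_0|$ and $|v_{j+1}|\leq2|v_j|-|v_{j-1}|$. So the sizes never increase, which contradicts unboundedness. Thus $v$ has a larger neighbour, and its remaining neighbours have total size less than $|v|$. Each of them has $v$ as a neighbour, and so has size at least $|v|/2$. Hence there is at most one of them.

The orbits therefore form a ray $w_1,w_2,\dots$ without multiple edges, and $|w_r|=r|w_1|$. Choose $Y_1\in w_1$, and let $Y_{r+1}\in w_{r+1}$ be the larger summand of the middle term of the triangle ending at $Y_r$. This gives the stated triangles. If one $Y_r$ is fixed by $\sigma$, then so are $Y_{r-1}$ and $Y_{r+1}$, by the uniqueness of almost split triangles. ∎

Now let $X\in\mathcal K^+$ be indecomposable with two ends. Choose a decomposition $FX=S_1\oplus S_2$ into simple objects such that $L_X\in\{0,S_1,S_2\}$. This is always possible, and the condition is automatic if $S_1\not\simeq S_2$. Let $q_j\colon X\to GS_j$ be the components of $\eta_X$, and put $X_j:=\operatorname{fib}q_j$.

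**Main Theorem (Part II: Two ends).** *We have $\tau X\simeq\operatorname{fib}(X\to GS_1\oplus GS_2)$, and there is an almost split triangle*
$$\tau X\to X_1\oplus X_2\to X\to\tau X[1].$$
*If $S_j$ is infinite, then $X_j$ is indecomposable. If $S_j$ is finite, then $X_j$ is zero, or indecomposable with two ends, or of the form $W\oplus\sigma W$ for an indecomposable $W$ with one end.*

*Proof.* Since $\sigma X\simeq X$, Proposition 3.3 gives a triangle $\tau X\to X\xrightarrow{\eta_X}GFX\xrightarrow{\delta}\tau X[1]$. Let $\pi\in\operatorname{End}(FX)$ be the projection onto $S_1$ along $S_2$, and put $h:=\delta\circ G\pi\circ\eta_X$.

The local algebra $R(X,X)$ does not contain $\pi$, so $h\neq0$ by (5). Let $f\in\operatorname{rad}\operatorname{End}(X)$. Since $\pi(L_X)\subseteq L_X$, Proposition 4.2 shows that $\pi\circ Ff\in R(X,X)$. Hence $hf=\delta\circ G(\pi\circ Ff)\circ\eta_X=0$.

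By Lemma 1.2, $h$ defines an almost split triangle whose middle term is the fibre of
$$\begin{pmatrix}q_1&q_1\\0&q_2\end{pmatrix}\colon X\oplus X\to GS_1\oplus GS_2 .$$
A column operation turns this map into $q_1\oplus q_2$. The remaining claims follow from Proposition 4.4. ∎

**Main Theorem (Part III: One end).** *Let $X\in\mathcal K^+$ be indecomposable with one end. Put $S:=F\sigma X$, choose $\psi$ as in Lemma 4.3, and let*
$$E:=\operatorname{fib}\big((G\psi\circ\eta_X,\ \eta_{\sigma X})\colon X\oplus\sigma X\to GS\big).$$
*Then $\tau X\simeq\operatorname{fib}(\sigma X\to GS)$, and there is an almost split triangle*
$$\tau X\to E\to X\to\tau X[1].$$
*If $S$ is infinite, then $E$ is indecomposable. If $S$ is finite, then $E$ is zero, or indecomposable with two ends, or of the form $W\oplus\sigma W$ for an indecomposable $W$ with one end.*

*Proof.* The map $h:=\delta\circ G\psi\circ\eta_X$ is nonzero by (5). If $f\in\operatorname{rad}\operatorname{End}(X)$, then $Ff$ is a nilpotent endomorphism of a simple object. So $Ff=0$ and $hf=0$. Now apply Lemma 1.2 and Propositions 3.3 and 4.4. ∎

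We call $A$ *graded* if each $V_b$ is a $\mathbb Z$-graded $\Delta_b$-space, the flags consist of graded subspaces, and each of their factors is concentrated in one degree. Then $J\subseteq A\subseteq H\subseteq M$ are graded and $H/J$ lies in degree $0$. Every assignment of degrees to the non-special arrows of a gentle or skew-gentle algebra arises in this way.

We regard $A$ as a dg algebra with zero differential and denote its perfect derived category by $\operatorname{per}A$. A *minimal model* is a finite dimensional homotopically projective dg module $X$ which is projective as a graded module and satisfies $dX\subseteq JX$.

**Main Theorem (Part IV: Graded algebras).** *For graded $A$, Proposition 4.2 and Parts I–III hold in $\operatorname{per}A$. Here $\mathcal S:=\operatorname{per}M$, $F:=M\otimes^{\mathbf L}_A-$, $G$ is the restriction, all ends are finite, and traces are replaced by supertraces. In Part I, $X$ is a minimal model and $\varphi\colon X\to HX$ is a degree $0$ map of graded modules.*

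*Proof.* The category $\operatorname{per}A$ is Hom-finite and Krull–Schmidt, and formula (1) holds with $\tau=DA[-1]\otimes_A^{\mathbf L}-$ (see [Ke]). The category $\operatorname{per}M$ is the semisimple category of graded $M$-modules.

The supertrace is graded symmetric, so it makes (2) a sequence of dg bimodules. On each simple factor of $C$ it differs from $\operatorname{tr}$ by a sign. This affects the proof of Lemma 2.2 only when $Z=K\times K$ and the two signs differ, and then we take $\theta=1$.

The resolutions in Proposition 3.1 are graded, and their total complexes show that $GS$ is perfect with two ends for each simple $S$. Tensoring (2) with $X$ gives Proposition 3.3. Thus $\tau$ preserves $\operatorname{per}A$, and it is fully faithful by formula (1) applied twice. When there are no infinite ends, Lemma 1.2, Section 4 and the proofs of Parts II and III use nothing else.

For Part I we need minimal models. Consider the finite dimensional homotopically projective dg modules which are projective as graded modules. Their class contains $A$ and is closed under shifts and cones. It is also closed under summands in $\operatorname{per}A$, because idempotents lift along the surjection of finite dimensional algebras from chain endomorphisms to their homotopy classes. So each perfect object is represented by such a module $X$.

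If $dX\not\subseteq JX$, choose a primitive idempotent $e$ of degree $0$ and a homogeneous $x\in eX$ with $dx\notin JX$. Then $Ax\oplus A\,dx$ is a contractible dg submodule and a graded direct summand, so it splits off. Repeating this gives a minimal model. It is unique, since a homotopy equivalence of minimal models is bijective modulo $J$.

The construction of $E_\varphi$ and the proof of Part I now apply, with the graded module $X$ in place of $X^n$. The duality $\operatorname{Hom}(X,\nu X)\simeq D\operatorname{End}(X)$ is given by the supertrace, and the Harada–Sai lemma is used for finite dimensional dg modules. ∎

For orientation we indicate how the theorem reads for an ungraded gentle algebra; no proof depends on this paragraph. The complexes $GS$ with $S$ simple are the string complexes of the maximal antipaths, finite or periodic. Band complexes have no ends, and the ends of a string complex are the two ends of its string. At a finite end, passing to $\operatorname{fib}q_j$ attaches an antipath and cancels the overlap (compare [CPS]). This inverts the operations $\omega\mapsto{}_+\omega$ and $\omega\mapsto\omega_+$ of [Bo], where triangles are indexed by their first terms. At an infinite end, the periodic tail is exchanged for the other half of the same periodic antipath.

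For example, let $A=k[x]/(x^2)$. The simple module $k$ is represented in $\mathcal K^+$ by $X=(0\to A\xrightarrow{x}A\xrightarrow{x}\cdots)$. It has one finite and one infinite end, and Part II gives the almost split triangle
$$pk[-1]\to X[-1]\oplus pk\to X\to pk .$$

We close by counting the summands of the middle terms.

**Corollary 5.1.** *Let $A$ be an ungraded linear nodal algebra, let $X\in\mathcal K^+$ be indecomposable, and let $E$ be the middle term of the almost split triangle ending at $X$.*

1. *$E$ is a sum of at most four indecomposable complexes, and this bound is attained.*
2. *If $X$ is not perfect, then $E$ is a sum of $\rho(X)\in\{1,2\}$ indecomposable complexes.*
3. *Suppose $i^*\neq i$ for all $i\in I$, as happens for gentle and semilinear gentle algebras. Then no complex has exactly one end, the complexes $X_j$ in Part II are indecomposable or zero, and $E$ is a sum of at most two indecomposable complexes.*

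*Proof.* (1) The bound follows from Parts I–III. Block sizes $2,1,2$, with both $2\times2$ diagonal blocks required to be diagonal, give a path algebra of type $\tilde{\mathbb D}_4$, where it is attained.

(2) By Parts II and III we need only consider a finite end $S_1$ together with an infinite end $S_2$. Then $tX_1\simeq tX$ is simple. So $X_1$ is neither zero nor of the form $W\oplus\sigma W$.

(3) It suffices to show that $\rho$ is even. Modulo $2$ it is additive on triangles. By the proofs of Lemma 1.1 and Proposition 3.2, the triangulated category $\mathcal K^+$ is generated by the indecomposable projective modules $P$ and by the complexes $T^{\geq0}$, where $T$ is acyclic and $Z^0T=Q_i$ is not projective over $A$. By assumption $HP$ has two indecomposable summands, so $\rho(P)=2$. Next, $t(T^{\geq0})\simeq T$ is simple. The cohomology of $MT^{\geq0}$ is $M\otimes_AQ_i$, which is simple by (3). Hence $\rho(T^{\geq0})=2$. ∎

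## References

- [AB] C. Amiot, T. Brüstle, *Derived equivalences between skew-gentle algebras using orbifolds*, Doc. Math. 27 (2022); arXiv:1912.04367.
- [ALP] K. K. Arnesen, R. Laking, D. Pauksztello, *Morphisms between indecomposable complexes in the bounded derived category of a gentle algebra*, J. Algebra 467 (2016), 1–46.
- [BBJW] E. Banaian, R. Bennett-Tennenhaus, K. M. Jacobsen, K. Wright, *A geometric model for semilinear locally gentle algebras*, arXiv:2402.04947.
- [BM] V. Bekkert, H. A. Merklen, *Indecomposables in derived categories of gentle algebras*, Algebr. Represent. Theory 6 (2003).
- [Bo] G. Bobiński, *The almost split triangles for perfect complexes over gentle algebras*, J. Pure Appl. Algebra 215 (2011); arXiv:0903.5140.
- [BPP] N. Broomhead, D. Pauksztello, D. Ploog, *Discrete derived categories I: homomorphisms, autoequivalences and t-structures*, arXiv:1312.5203.
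- [Bu] R.-O. Buchweitz, *Maximal Cohen–Macaulay modules and Tate cohomology*, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.
- [BD1] I. Burban, Yu. Drozd, *On the derived categories of gentle and skew-gentle algebras: homological algebra and matrix problems*, arXiv:1706.08358.
- [BD2] I. Burban, Yu. Drozd, *Some aspects of the theory of nodal orders*, arXiv:2406.02375.
- [CPS] İ. Çanakçı, D. Pauksztello, S. Schroll, *Mapping cones in the bounded derived category of a gentle algebra*, arXiv:1609.09688.
- [CL] X. Chen, M. Lu, *Singularity categories of skewed-gentle algebras*, Colloq. Math. 141 (2015).
- [GP] Ch. Geiss, J. A. de la Peña, *Auslander–Reiten components for clans*, Bol. Soc. Mat. Mexicana (3) 5 (1999).
- [GR] Ch. Geiss, I. Reiten, *Gentle algebras are Gorenstein*, Fields Inst. Commun. 45, Amer. Math. Soc., 2005.
- [Gn] W. Gnedin, *Derived invariants of gentle orders*, arXiv:2502.14852.
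- [H1] D. Happel, *Triangulated categories in the representation theory of finite-dimensional algebras*, London Math. Soc. Lecture Note Ser. 119, 1988.
- [H2] D. Happel, *Auslander–Reiten triangles in derived categories of finite-dimensional algebras*, Proc. Amer. Math. Soc. 112 (1991).
- [HPR] D. Happel, U. Preiser, C. M. Ringel, *Vinberg's characterization of Dynkin diagrams using subadditive functions with application to DTr-periodic modules*, Lecture Notes in Math. 832, Springer, 1980.
- [JM] J. A. Jiménez González, A. Mróz, *A graph theoretic model for the derived categories of gentle algebras and their homological bilinear forms*, arXiv:2407.04817.
- [Ka] M. Kalck, *Singularity categories of gentle algebras*, Bull. Lond. Math. Soc. 47 (2015).
- [Ke] B. Keller, *Deriving DG categories*, Ann. Sci. École Norm. Sup. (4) 27 (1994).
- [KL] H. Krause, J. Le, *The Auslander–Reiten formula for complexes of modules*, Adv. Math. 207 (2006); arXiv:math/0412085.
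- [OPS] S. Opper, P.-G. Plamondon, S. Schroll, *A geometric model for the derived category of gentle algebras*, arXiv:1801.09659.
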